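# Range of convergence of the Lang–Firsov and modified Lang–Firsov expansions for the two-site Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Perturbation series for the ground-state energy of the two-site single-polaron problem are studied to all orders. With the phonon frequency as the unit of energy, the Lang–Firsov (LF) series in the hopping $t$ is proved to have a radius of convergence $R(g)=[2\delta_*+o(1)]g^2$ at large coupling $g$. The constant $2\delta_*\simeq1.81$ is fixed by the continuation of the tunnelling exponent to complex hopping. The series therefore diverges before self-trapping is lost at $t=2g^2$. The modified LF (MLF) series converges at every coupling for small hopping. For large hopping it is proved not to converge to the ground-state energy when $1/2<g^2/t<1$.

## I. Introduction

The Holstein model [1] couples a tight-binding electron to local vibrations of frequency $\omega_0$. At strong coupling it is usually treated by the LF transformation [2], after which the hopping is the perturbation. The two-site model, which is equivalent to the quantum Rabi model, has long been the testing ground for this expansion. De Mello and Ranninger [3] questioned its validity, and Firsov *et al.* [4] defended it. Alexandrov, Kabanov and Ray [5] sharpened Holstein's adiabatic formula for the tunnel splitting.

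Das and Chatterjee [6] proposed an expansion in the MLF basis, whose displacement is variational. Chatterjee and Das [7] compared the LF, MLF and squeezed bases through sixth order for $t/\omega_0=0.5$, $1.1$ and $2.1$. They concluded that the MLF series behaves well over the whole range of coupling and improves on the LF series. They also noted that the boundary of validity of the LF approach, as a function of hopping, was not known. Later applications [8] rest on similar low-order evidence.

The model has since been solved in terms of transcendental functions by Braak [9], and convergent nonperturbative approximations are available [10]. These results do not locate the singularities that limit a perturbation series. To our knowledge, the only proved range for the LF series comes from general norm criteria [11,12]. These give $|t|<\omega_0/2$ at best, however strong the coupling.

We answer two questions, with $\omega_0=1$.

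(i) *Where does the LF series converge?* Its radius is at least $g^2/11$ for every $g$. It is asymptotic to $2\delta_*g^2$, with $\delta_*$ defined in Sec. II and $0.90<\delta_*<0.91$ (Theorem 1).

(ii) *Does the MLF series cover all couplings?* It does for $t\le1/8$. For large $t$ it fails when $1/2<g^2/t<1$ (Theorem 2).

The use of WKB exponents to locate singularities of eigenvalues goes back to Bender and Wu [13], and estimates along monotone paths are standard [14]. The new steps are a reduction to a Riccati equation that can be controlled for every phase of $t$, and an argument that turns the size of the tunnel splitting into an upper bound on the radius.

Section II defines the series and the constant $\delta_*$. Section III continues the ground-state energy to complex hopping. Section IV proves and discusses the two theorems.

## II. Formalism

We write $g$ for the coupling $g_+$ of Ref. [7] and set the site energy to zero. After the in-phase oscillator is removed, the Hamiltonian in the even sector is

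$$H=N+gX-tP,\qquad N=d^\dagger d,\quad X=d+d^\dagger,\quad P=(-1)^N. \tag{1}$$

The odd sector is obtained by $t\to-t$. For $t\ge0$ the lowest eigenvalue $E$ of (1) is simple and is the ground-state energy [15]. A displacement by $\lambda$ gives

$$\tilde H=N+(g-\lambda)X-tU+\lambda^2-2g\lambda,\qquad U=e^{2\lambda(d^\dagger-d)}P. \tag{2}$$

- **The LF series.** Here $\lambda=g$ and the perturbation is $-tU$. The series is the Taylor series of $x(t)=E+g^2$ at $t=0$. We denote its radius by $R(g)$. For $0\le t<R$ its sum gives the ground-state energy, which is real analytic in $t\ge0$.
- **The MLF series** [6,7]. Here $\lambda$ minimizes $\lambda^2-2g\lambda-te^{-2\lambda^2}$, so that $\lambda=g/(1+2te^{-2\lambda^2})$. Let $H_0$ be the diagonal part of (2) in the number basis, and let $H_1=\tilde H-H_0$. The eigenvalue of $H(z)=H_0+zH_1$ that starts from $|0\rangle$ is expanded in $z$ and evaluated at $z=1$.

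Reference [7] also applies the second splitting with $\lambda=g$. This rearranges the LF series. Theorem 1 concerns the series in powers of $t$.

Both families have compact resolvent. By the analytic Fredholm theorem, an analytic continuation of an eigenvalue is again an eigenvalue. In particular, $\mathrm{Re}\,x(t)\ge-|t|$ for $|t|<R$.

### A. The eigenvalue condition

Put

$$\Lambda=2g^2,\qquad \delta=t/\Lambda,\qquad \zeta=\delta^2 .$$

In the Bargmann representation, $d^\dagger=\xi$ and $d=\partial_\xi$. For an eigenfunction $\varphi$, set $\xi=g(2s-1)$, $\psi_1=e^{g\xi}\varphi(\xi)$ and $\psi_2=e^{g\xi}\varphi(-\xi)$. Then

$$s\psi_1'=x\psi_1+t\psi_2,\qquad (1-s)\psi_2'=[2\Lambda(1-s)-x]\psi_2-t\psi_1. \tag{3}$$

We use Braak's criterion [9]: *$x$ is an eigenvalue if and only if (3) has a nonzero solution that is holomorphic at $s=0$ and satisfies $\psi_1(\frac12)=\psi_2(\frac12)$.*

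Indeed, the last condition makes the solution symmetric under $\xi\to-\xi$, so it is also regular at $s=1$. It is then entire and of exponential type, hence normalizable.

The ratio $m=\psi_2/\psi_1$ satisfies

$$m'=2\Lambda m-\frac{xm+t}{1-s}-\frac{m(x+tm)}{s},\qquad m(\tfrac12)=1. \tag{4}$$

### B. The tunnelling exponent

For $0<|\delta|<1$ write

$$\zeta=\mathrm{sech}^2u,\qquad 2u=A+iB\ \ (A>0),\qquad w=\tanh u=\sqrt{1-\zeta},\qquad f(u)=w-\zeta u. \tag{5}$$

Then $|\zeta|=2/(\cosh A+\cos B)$ and $df/d\zeta=-u$. The number $u$ is defined modulo $i\pi$. When no argument is shown, $f$ is taken with $|B|\le\pi$. For real $\delta$, $\Lambda f$ is the adiabatic tunnelling exponent of Refs. [1,5].

The function $\mathrm{Re}f$ is continuous in $\delta$, tends to $1$ as $\delta\to0$, and is positive for real $\zeta$. Near $u=0$ we have $f\simeq\frac23u^3$ and $|\zeta|\simeq1-\mathrm{Re}\,u^2$. Taking $\arg u=\pi/5$ shows that $\mathrm{Re}f$ is negative somewhere in $|\delta|<1$. We define

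$$\delta_*=\min\{|\delta|:\ \mathrm{Re}f=0\}<1. \tag{6}$$

At a minimizing point we may assume $0<B<\pi$. The derivative of $\mathrm{Re}f$ along the circle $|\delta|=\delta_*$ vanishes there, so $\zeta u$ is real. It also equals $\mathrm{Re}\,w$. These two conditions give

$$\cos B=\frac{A\cosh A-\sinh A}{\sinh A\cosh A-A},\qquad L\equiv\frac{\sinh^2A}{\cosh A+\cos B}=\frac{B}{\sin B}\equiv M. \tag{7}$$

In the first quotient, the ratios of corresponding Taylor coefficients are $2k/4^k$, which decrease. Hence $\cos B$ decreases from $1/2$ to $0$ as $A$ grows. Both $L$ and $M$ therefore increase with $A$, and $M<\pi/2$. Direct evaluation gives:

| $A$ | 0 | 1.30 | 1.32 | 1.34 | 1.50 |
|---|---|---|---|---|---|
| $\cos B$ | 0.5 | 0.4219 | 0.4197 | 0.4174 | 0.3988 |
| $L$ | 0 | 1.205 | 1.246 | 1.287 | 1.648 |
| $M$ | 1.209 | 1.252 | 1.253 | 1.255 | 1.266 |

By monotonicity, $L=M$ is possible only for $1.32<A<1.34$. Hence $0.90<\delta_*<0.91$. Interpolation gives $\delta_*\simeq0.907$.

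## III. The ground-state energy for complex hopping

### A. A disc of convergence for every coupling

Consider bounded holomorphic functions on the sector $|\arg(\frac12-s)|\le\pi/4$, with the supremum norm. Regularity of (4) at $s=0$ requires $x=-tm(0)$. With this choice, (4) becomes

$$m(s)=e^{\Lambda(2s-1)}+t\int_s^{1/2}e^{2\Lambda(s-s')}\left[\frac1{1-s'}+\frac{m(s')}{s'}\Big(m(s')-\frac{m(0)}{1-s'}\Big)\right]ds'. \tag{8}$$

Integration along the straight segment has operator norm at most $1/(\sqrt2\Lambda)$. On the boundary of the sector, $|s|\ge1/(2\sqrt2)$ and $|s(1-s)|\ge1/4$. By the maximum principle, the square bracket has norm at most $2+7\|m\|^2$.

For $|\delta|\le1/22$, the right side of (8) thus maps the ball $\|m\|\le2$ into itself. Its Lipschitz constant there is at most $28|\delta|/\sqrt2<1$. The fixed point is holomorphic in $t$. The functions

$$\psi_1=\exp\int_0^s t\,\frac{m(s')-m(0)}{s'}\,ds',\qquad \psi_2=m\psi_1$$

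satisfy Braak's criterion. So $-tm(0)$ is an eigenvalue, and it vanishes at $t=0$. Therefore

$$R(g)\ge g^2/11\quad\text{for every } g>0. \tag{9}$$

### B. Paths through the turning point

For larger $|\delta|$ we substitute

$$s=\tfrac12(1-\tanh v),\qquad m=\frac{\delta\,(1+y/\Lambda)}{2(1-s)},\qquad x=\tfrac12(-\Lambda\zeta+w-1+\eta). \tag{10}$$

With primes now denoting $d/dv$, Eq. (4) becomes

$$y'=\Lambda\Psi'y+(\Lambda+y)(w-\tanh v+\eta)+\zeta y^2,\qquad \Psi(v)=\zeta v-\tanh v. \tag{11}$$

Here $\Psi'=\tanh^2v-w^2$, so the critical points of $\Psi$ are $\pm u+i\pi k$. Also $\Psi(0)=0$, $\Psi(u)=-f(u)$ and $\Psi''(u)=2\zeta w\ne0$.

Solutions of (11) are meromorphic in $\mathrm{Re}\,v>0$. The shift $v\to v+i\pi$ is a circuit of $s=0$. Let $y^0$ be the solution with $m(\frac12)=1$, that is,

$$y^0(0)=\Lambda(1/\delta-1). \tag{12}$$

The sign of $\delta$ enters through (12), but not through (11).

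**Lemma.** *For $A>0$ and $|B|\le3\pi/2$ there is a smooth arc $\gamma_u(p)$, $0\le p\le1$, from $u$ to $0$, on which*

$$\Psi(\gamma_u(p))=-(1-p^2)f(u).$$

*It contains no pole of $\Psi$ and no critical point other than $u$. The arc and its derivative depend continuously on $u$.*

*Proof.* By conjugation we may take $B\ge0$. The function $F=\Psi/\zeta$ has critical values $\mp q+i\pi k$, where $q=\frac12\sinh2u-u$. The real part of $q$ vanishes exactly on the connected curve

$$Z:\quad \cos B=A/\sinh A,\qquad 0<B<\pi/2 .$$

On $Z$ we have $\cos B>1/\cosh A$, so $2\,\mathrm{Im}\,q=\cosh A\sin B-B>\tan B-B>0$. Thus $q$ never vanishes. Also $q\to0$ along $Z$ as $A\to0$.

Starting from $v=0$, follow the solution of $F(v)=-rq$ as $r$ increases. Stop at $r=1$ or at the first critical point met. This path stays bounded. Indeed, $F\to\infty$ as $v\to\infty$ outside small disjoint discs about the poles. The path also stays away from the poles, so it has an endpoint. Call $u$ *good* if the endpoint is $u$. Real $u$ are good.

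Fix $u_0$ and a small disc about its endpoint. For $u$ near $u_0$ the path enters this disc, and it remains there while $r$ is near the old stopping value. If the old endpoint is critical, $F$ has degree two in the disc. The perturbed critical point is then the only preimage there of its critical value. This has three consequences.

1. If $u_0$ is good, so are all nearby $u$.
2. If the path for $u_0$ reaches $r=1$ at a point other than $u_0$, no nearby $u$ is good.
3. If it stops at $r<1$, then $\mp q+i\pi k=-rq$ for some $k$. This forces $u_0\in Z$ and $\mathrm{Im}\,q>\pi/2$. For nearby $u\in Z$ that critical value remains on the segment, so such $u$ are not good.

Hence the good set is open and closed in the complement of $Z\cap\{\mathrm{Im}\,q\ge\pi/2\}$. This complement is connected, because the two sides of $Z$ are joined at small $A$. So all its points are good. The good set is also open and closed in $Z$, and it meets $Z$. Therefore every $u$ is good.

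Finally, put $p=\sqrt{1-r}$. This is a regular local coordinate at the simple critical point $u$. ∎

The arcs deform continuously from the real case. Hence continuation along $\gamma_u$ gives the same value $y^0(u)$ as continuation through $\mathrm{Re}\,v>0$.

Now fix $\rho\in(\frac12,\delta_*)$ and let $1/30\le|\delta|\le\rho$. The constants $c,C>0$ below depend only on $\rho$, and $\Lambda$ is large. We use two paths $\gamma_1,\gamma_2$, starting at critical points $u_1,u_2$.

- **Case I**, $|B|\le\pi/2$. Take $u_1=u_2=u$, $\gamma_1=\gamma_u$, and the ray $\gamma_2(p)=u+p$, $p\ge0$.
- **Case II**, $\pi/2\le B\le3\pi/2$. Take $u_1=u$, $u_2=u-i\pi$ and $\gamma_j=\gamma_{u_j}$.

Each case is a compact rectangle in the coordinates $(|\zeta|,B)$. Together they cover the annulus. On every path,

$$\frac{d}{dp}\,\mathrm{Re}\,\Psi(\gamma_j(p))\ge c\min(p,1). \tag{13}$$

For the arcs, this follows from $\mathrm{Re}f(u_j)\ge\mathrm{Re}f\ge c$. In Case II we use $f(u-i\pi)=f(u)+i\pi\zeta$ and the fact that $\mathrm{Im}\,\zeta$ has the sign of $-\sin B$. These show that the nonprincipal value has a strictly larger real part unless $\zeta<0$.

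For the ray, note that

$$\mathrm{Re}\,\mathrm{sech}^2u=\frac{2(1+\cosh A\cos B)}{(\cosh A+\cos B)^2}.$$

When $\cos B\ge0$, this is positive and has a strictly negative derivative in $A$. This gives (13).

Laplace's method now yields

$$I_j\equiv\int_{\gamma_j}e^{-\Lambda[\Psi(v)-\Psi(u_j)]}dv=\pm\Big(\frac{\pi}{4\Lambda\zeta w}\Big)^{1/2}+O(\Lambda^{-1}).$$

The ratio of the two leading terms is $\pm1$ and is continuous on each rectangle. In Case I it is $-1$ at $B=0$, where the paths leave $u$ in opposite directions. In Case II it is $-1$ at $B=\pi$, where $I_2=\overline{I_1}$ and $\zeta w<0$. Thus in both cases

$$c\Lambda^{-1/2}\le|I_1-I_2|\le C\Lambda^{-1/2}. \tag{14}$$

### C. Solution of the Riccati equation

Let $|\eta|\le\Lambda^{-3/4}$. Put $y=y_0+\phi$ with $y_0=1/(w+\tanh v)$, which is bounded on the paths. Since $\Psi'y_0=\tanh v-w$, Eq. (11) becomes

$$\phi'=\Lambda\Psi'\phi+\Lambda\eta+\mathcal N(\phi),$$

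$$\mathcal N(\phi)=(y_0+\phi)(w-\tanh v+\eta)+\zeta(y_0+\phi)^2-y_0'.$$

On $\gamma_j$ we solve

$$\phi(v)=-\int_v^{\rm end}e^{\Lambda[\Psi(v)-\Psi(v')]}\,[\Lambda\eta+\mathcal N(\phi)]\,dv'. \tag{15}$$

By (13), the integral operator has supremum norm $O(\Lambda^{-1/2})$. On $\|\phi\|\le1$ the map $\mathcal N$ is uniformly bounded and Lipschitz. So (15) is a contraction, and its solution is $O(\Lambda^{-1/4})$ and holomorphic in $\eta$.

Call the resulting solutions of (11) $\hat y_j$. They satisfy

$$D(\eta)\equiv\hat y_1(u_1)-\hat y_2(u_2)=-\Lambda\eta\,(I_1-I_2)+O(\Lambda^{-1/2}). \tag{16}$$

The function $D$ does not depend on the sign of $\delta$.

*The ray.* In Case I, $\hat y_2$ corresponds to the solution of (3) that is holomorphic at $s=0$. To see this, use (3) and (10):

$$(\ln\psi_1)'=2sx-(w-1+\eta)-\zeta\hat y_2 .$$

Since $s\to0$ exponentially along the ray, $\psi_1$ and $\psi_2$ are $O(e^{Cp})$ as $p\to\infty$, with $C$ independent of $\Lambda$. The Frobenius exponents at $s=0$ are $0$ and $x$, and here $\mathrm{Re}\,x\le-c\Lambda$. Every nonholomorphic solution therefore grows at least as $e^{2c\Lambda p}$.

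*The boundary condition.* On an arc ending at $v=0$, write $y^0=\hat y_j+1/Q$. Then

$$Q'=-(\Lambda\Psi'+\beta)Q-\zeta,\qquad \beta=w-\tanh v+\eta+2\zeta\hat y_j .$$

Integration gives

$$Q(v)\,e^{\Lambda\Psi(v)+\int_0^v\beta}=Q(0)-\zeta\int_0^ve^{\Lambda\Psi(v')+\int_0^{v'}\beta}\,dv'. \tag{17}$$

By (12), $Q(0)=\delta/[\Lambda(1-\delta)]+O(\Lambda^{-2})$. At $v=u_j$ the integral is dominated by its lower end, where $\Psi'=-w^2$. It equals $1/(\Lambda w^2)+O(\Lambda^{-2})$. The right side of (17) is therefore $\delta/(\Lambda w^2)+O(\Lambda^{-2})$, and

$$J_j\equiv\frac1{Q(u_j)}=\frac{\Lambda w^2}{\delta}\,\kappa_j\,e^{-\Lambda f(u_j)}\big[1+O(\Lambda^{-1/4})\big]. \tag{18}$$

Here $\kappa_j=\exp\int_0^{u_j}(w-\tanh v+2\zeta y_0)\,dv$. It depends only on $\zeta$ and is bounded away from $0$ and $\infty$. For the ray we set $J_2=0$.

*Matching.* We impose $y^0(u)=\hat y_2(u)$ in Case I and $y^0(u)=y^0(u-i\pi)$ in Case II. Both conditions read

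$$D(\eta)+J_1-J_2=0. \tag{19}$$

On $|\eta|=\Lambda^{-3/4}$, the linear term of (16) has size $\Lambda^{-1/4}$ and dominates all the others. By Rouché's theorem, (19) has exactly one root in this disc. The root is simple and is $O(\Lambda^{-1})$.

The root is locally holomorphic in $\delta$. This follows from the implicit function theorem, since $y^0$ and the regular Frobenius solution depend analytically on the parameters.

In Case I the root gives an eigenvalue, by Braak's criterion. Then $y^0$ has period $i\pi$. On the common boundary of the two cases, this root therefore also solves the equation of Case II. By uniqueness, the roots join into one holomorphic function $x$ on the annulus.

### D. Identification with the ground state

Let $\delta$ be real and positive. The root is then real, by uniqueness. The right side of (17) decreases on $[0,u]$ and is positive at $u$, so $Q>0$ there. Since the $\hat y_j$ are bounded, (10) gives $0<m<\infty$ on $(0,\frac12]$. Also $m(0)=-x/t>0$. By reflection, we may take $\psi_1,\psi_2>0$ on $[0,1]$.

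Suppose there were an eigenvalue $\tilde x<x$, with real solution $\tilde\psi$. The ratio $h=\tilde\psi_1/\psi_1$ satisfies

$$s\,\frac{dh}{ds}=(\tilde x-x)h(s)+t\,m(s)\,[h(1-s)-h(s)].$$

Choose the sign of $\tilde\psi$ so that $h$ has a positive maximum on $[0,1]$. At that point the left side is nonnegative and the right side is negative. This is impossible, so $x$ is the lowest eigenvalue.

The function on the annulus thus agrees with that of Sec. III A for real $\delta\in(1/30,1/22)$, and continues it. We have proved that **$x(t)$ is holomorphic for $|t|\le\rho\Lambda$ when $\Lambda$ is large.**

### E. The tunnel splitting

Let $\eta_\pm$ be the roots for $\pm\delta$. The splitting is

$$S(\delta)=x(t)-x(-t)=\tfrac12(\eta_+-\eta_-).$$

By (16) and Cauchy's estimate, $D'=-\Lambda(I_1-I_2)+O(\Lambda^{1/4})$ on $|\eta|\le\frac12\Lambda^{-3/4}$. By (14), $|D(\eta_+)-D(\eta_-)|$ is then comparable to $\Lambda^{1/2}|S|$.

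Subtract the equations (19) for $\pm\delta$. The leading terms of (18) are odd in $\delta$, so they add. Uniformly on the annulus,

$$|S|\le C\Lambda^{1/2}e^{-\Lambda\,\mathrm{Re}f}. \tag{20}$$

If $\delta$ is fixed and $\zeta$ is not real, one of the $J_j$ dominates the other exponentially. For large $\Lambda$ we then also have

$$|S|\ge c\,\Lambda^{1/2}e^{-\Lambda\,\mathrm{Re}f}. \tag{21}$$

## IV. Results and discussion

### A. The LF series

**Theorem 1.** *The radius of convergence of the LF series satisfies $R(g)\ge g^2/11$ for every $g>0$, and*

$$\lim_{g\to\infty}\frac{R(g)}{g^2}=2\delta_*,\qquad 1.80<2\delta_*<1.82 .$$

*Proof.* The first statement is (9). Section III D gives $\liminf R/\Lambda\ge\delta_*$.

Suppose that $R/\Lambda>\rho_2>\rho_1>\delta_*$ along a sequence $\Lambda\to\infty$. We have $x(0)=0$ and $\mathrm{Re}\,x\ge-|t|$. The Borel–Carathéodory inequality then gives $|S|\le C\Lambda$ on $|\delta|=\rho_1$. On $|\delta|=1/2$, (20) shows that $S$ is exponentially small.

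By Hadamard's three-circle theorem and the maximum principle, there is a constant $c_0>0$ such that, for large $\Lambda$,

$$|S|\le e^{-c_0\Lambda}\qquad\text{on }|\delta|\le\delta_* .$$

By (6), we can fix $\delta$ with $\frac12<|\delta|<\delta_*$, nonreal $\zeta$, and $\mathrm{Re}f<c_0$. At this point (21) contradicts the last bound. ∎

### B. The MLF series

**Theorem 2.**

*(a) If $0\le t\le1/8$, the MLF series converges to the ground-state energy for every $g$.*

*(b) Let $g^2=\mu t$ with $\frac12<\mu<1$ fixed. For all sufficiently large $t$, the MLF series does not converge to the ground-state energy. If it converges along a sequence $t\to\infty$, its sum exceeds that energy by at least*

$$\left[\frac{(2\mu-1)^2}{4\mu}+o(1)\right]t .$$

*Proof.* Let $\Delta$ be the diagonal part of $U$, and let $E_n$ be the eigenvalue of $H_0$ on $|n\rangle$. Since $\|\Delta\|\le1$ and $\Delta_{00}=e^{-2\lambda^2}$,

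$$E_n-E_0\ge n-t(1-e^{-2\lambda^2}). \tag{22}$$

(a) This part is a standard resolvent estimate [11]. On the circle $|E-E_0|=a=(1-t)/2$, Eq. (22) gives $|E_n-E|\ge a\max(1,2n-1)$. We also have $\|U-\Delta\|\le2$ and $g-\lambda=2t\lambda e^{-2\lambda^2}\le te^{-1/2}$. Hence

$$\big\||H_0-E|^{-1/2}H_1|H_0-E|^{-1/2}\big\|\le2t(1+e^{-1/2})/a<1 .$$

The circle therefore encloses one simple eigenvalue for all $z$ in a disc of radius greater than one. The same bound holds for real $E\le E_0-a$, so at $z=1$ this eigenvalue is the lowest.

(b) Constants now depend only on $\mu$. Comparing the variational minimum with $\lambda=0$ gives

$$t(1-e^{-2\lambda^2})\le2g\lambda-\lambda^2\le\mu t .$$

Since $\mu<1$, $\lambda$ is bounded. The equation for $\lambda$ then gives $\lambda=O(t^{-1/2})$ and $2t\lambda^2\to\mu/2$. By (22), $|0\rangle$ is the nondegenerate ground state of $H_0$, and $E_0=-t+O(1)$.

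Put $Y=i(d^\dagger-d)$, $\Pi=(1-P)/2$ and $K=N+1+t\Pi$. Then $U=(\cos2\lambda Y-i\sin2\lambda Y)P$, and

$$0\le t(1-\cos2\lambda Y)\le C(N+1).$$

Thus $t(1-\Delta)\ge2t\Pi-C(N+1)$. Taking a convex combination with $t(1-\Delta)\ge0$ gives

$$H_0+t\ge cK-C .$$

The part of $H_1$ that commutes with $P$ is bounded as a form by $C(N+1)$. The remainder is $(g-\lambda)X+it\sin(2\lambda Y)P$. It changes the phonon parity, so its expectation is at most $C\sqrt t\,\|\Pi\psi\|\,\|(N+1)^{1/2}\psi\|$ in modulus. Hence $\pm H_1\le CK$. There is therefore a $z_0>0$, independent of $t$, such that

$$\mathrm{Re}\,H(z)\ge-t-C\qquad(|z|\le z_0). \tag{23}$$

Directly from (2) we also have

$$\mathrm{Re}\,H(z)\ge\tfrac12N-Ct\quad(|z|\le1),\qquad \pm H_1\le N+Ct. \tag{24}$$

Suppose the series converges at $z=1$ along a sequence $t\to\infty$. Its sum $E(z)$ is then a holomorphic eigenvalue in $|z|<1$. By (23) and the Borel–Carathéodory inequality, $E(z)+t=O(1)$ for $|z|\le z_0/2$. By (24), $E(z)/t$ is locally bounded in the unit disc. Vitali's theorem gives $E(z)/t\to-1$ throughout that disc.

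On $0\le z<1$, the Hellmann–Feynman formula and (24) give $|E'|\le C(t+|E|)$. So $E/t$ is equicontinuous up to $z=1$. By Abel's theorem, the series sums to $-t+o(t)$.

Now $\delta=1/(2\mu)<1$. In (1), take the superposition of coherent states

$$\cos\vartheta\,|{-gw}\rangle+\sin\vartheta\,|gw\rangle,\qquad \sin2\vartheta=\delta,\quad \cos2\vartheta=w .$$

Their overlap is exponentially small, so the energy of this trial state is

$$-g^2(1+\delta^2)+o(1)=-t\Big(\mu+\frac1{4\mu}\Big)+o(1).$$

The ground-state energy is no larger. Since $\mu+1/(4\mu)-1=(2\mu-1)^2/(4\mu)$, the claim follows. ∎

### C. Comparison of the two bases

In the adiabatic limit the polaron is self-trapped for $\mu=g^2/t>1/2$. Put $\mu_*=1/(2\delta_*)\simeq0.551$. For fixed $\mu$ and large $t$, the theorems give:

| Range | LF series | MLF series |
|---|---|---|
| $1/2<\mu<\mu_*$ | diverges | does not give the ground-state energy |
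| $\mu_*<\mu<1$ | converges to the ground-state energy | does not give the ground-state energy |

The LF series also diverges for $\mu\le1/2$ and converges for $\mu\ge1$.

In the first range the polaron is self-trapped and the tunnel splitting is exponentially small, yet the LF series diverges. The obstruction lies at complex hopping, where the tunnelling exponent loses its positive real part.

In the second range the LF expansion succeeds although the MLF basis has the lower zeroth-order energy. The variational displacement stays on the delocalized branch up to $\mu=1$, well beyond the onset of self-trapping.

## V. Conclusions

We have found the asymptotically sharp boundary of the LF expansion in the hopping. Restoring the notation of Ref. [7], it is $t/\omega_0\simeq1.81\,g_+^2$. The proved radius of convergence is thereby raised from a constant to the true order $g_+^2$, with its exact coefficient. The convergence of the MLF expansion at all couplings holds for small hopping, but fails at large hopping on an interval of $g_+$ whose width is proportional to $\sqrt{t/\omega_0}$.

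The large-hopping statements are asymptotic and do not contradict the sixth-order data of Ref. [7] at $t/\omega_0\le2.1$. They concern the energy only. We have not determined the exact ranges of convergence of the MLF series, the squeezed series, or the rearranged LF series of that paper.
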